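\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
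\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gp}{\mathrm{gp}}

\begin{document}

\title[A short proof of logarithmic derived McKay]
{A short proof of the logarithmic\\ derived McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the logarithmic derived McKay correspondence of
Scherotzke, Sibilla and Talpo: for a log flat algebraic stack with locally free
log structure, the infinite root stack and the reduced valuativization have
equivalent categories of perfect complexes. The proof uses neither Kawamata's
theorem nor unimodular triangulations, and rests on one computation with a Koszul
complex. We also show that the pull-push functors originally proposed do not pass
to the limit, so that the equivalence has to be built in another way.
\end{abstract}

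\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the logarithmic derived McKay
correspondence of Scherotzke, Sibilla and Talpo \cite{SST}. Their argument combines
Kawamata's theorem on crepant toroidal maps \cite{Ka}, a cofinal system of
symmetric unimodular triangulations, and the tensor product formula of \cite{BFN}.
Ours follows line bundles through a sequence of star subdivisions. Apart from
generalities on log stacks and dg-categories, it needs only the cohomology of a
punctured affine space and the resolution of toric singularities.

\subsection{The logarithmic McKay correspondence}
Let $X$ be a log algebraic stack whose log structure is locally free, so that its
boundary is locally given by an equation $x_1\cdots x_r=0$. The \emph{infinite
root stack} $\sqrt[\infty]{X}$ of \cite{TV} is obtained by extracting all roots of
each $x_i$. The \emph{reduced valuativization} $X_\infty^\val$ is obtained by
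extracting all roots of the product $x_1\cdots x_r$, and then performing all log
blow-ups.

\begin{thmA}[Theorem \ref{thm:main}]
If $X$ is quasi-compact and log flat, there is an equivalence of dg-categories
\[
\Perf(X_\infty^\val)\simeq \Perf(\sqrt[\infty]{X}).
\]
\end{thmA}

This is Theorem A of \cite{SST}, in the full generality of
\cite[Theorem 3.8]{SST}; the hypothesis made there on stabilizer groups is not
needed. One clause of \cite[Theorem 3.8]{SST} is absent from our statement, because
it is false. It says that the equivalence is the colimit of the Fourier--Mukai
functors given by the structure sheaves of certain fibered products. We show in
Proposition \ref{prop:counter} that already for $X=\bA^2$ these functors are
incompatible with the transition maps, on every cofinal subsystem. The equivalence
that we construct is therefore a different functor. It depends on choices, and we
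do not claim that it is linear over the roots of $x_1\cdots x_r$. In particular we
say nothing about restriction to central fibers \cite[Theorem C]{SST}.

\subsection{Outline of the proof}
Write $\cD(Y)=\Perf(\sqrt[\infty]{Y})$. This category contains $\Perf(Y)$, and it
is locally generated by the line bundles $\cO(g)$ attached to piecewise linear
functions $g$ with rational values. There are three steps.
\begin{enumerate}
\item A star subdivision $Y'\to Y$ induces an equivalence $\cD(Y)\simeq\cD(Y')$
that extends the pullback $\Perf(Y)\to\Perf(Y')$. It acts on the functions $g$ by
an explicit rounding rule.
\item Two more operations have this property, for simpler reasons: passing to a
root stack, and reparametrizing the fractional parts of the values of $g$.
\item These three operations can make any given $g$ integral, without leaving the
tower that defines $X_\infty^\val$.
\end{enumerate}
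The first two steps embed $\Perf(X_\infty^\val)$ in $\cD(X)$. The third makes the
embedding essentially surjective. It deals with one line bundle at a time, and for
this reason no crepant resolution is ever needed.

\subsection{Earlier work}
At a fixed finite level, step (1) is a variant of Kawamata's equivalence for a
single crepant divisorial contraction \cite[Theorem 4.2]{Ka}; see \cite{FLTZ} for
a treatment by constructible sheaves. Our proof of generation is the usual Koszul
argument for ``windows'', as in \cite{Ka,Se}. The window is not cut out by linear
inequalities, and the closest work in this respect is Tomonaga's description of
toric tilting bundles and non-commutative resolutions by upper sets
\cite{To1,To2}. The rounding rule is modeled on the tautological sheaves of the
classical McKay correspondence \cite{GSV,BKR}. What matters here is that one rule
works at all sufficiently divisible levels at once.

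Subdividing edges in order to separate signs goes back to De Concini and Procesi
\cite{DP}, and barycentric subdivision is a standard way to remove monodromy
\cite{ACMW}. Reparametrization reflects the familiar fact that a category of
parabolic sheaves sees only the order of the weights. Vaintrob \cite{Va} proved
invariance under toroidal modifications for an ``almost'' variant of parabolic
sheaves, and \cite{DHKMS} studies sheaves on all root stacks and log blow-ups
together. These categories differ from the two in Theorem A.

\subsection*{Notations and conventions}
The ground field $k$ is algebraically closed of characteristic zero. Algebraic
stacks are quasi-compact and quasi-separated. As in \cite{SST}, log structures, log
blow-ups and fibered products of log stacks are fine and saturated. Pullbacks,
pushforwards and $\Hom$ are derived, and limits and colimits of dg-categories are
taken up to Morita equivalence. A set of objects \emph{generates} the smallest
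thick subcategory that contains it. Numbered references to \cite{SST} are to the
arXiv version.

\section{Preliminaries}

\subsection{Fans}
Let $M$ be a lattice and $\Sigma$ a simplicial rational fan in $\Hom(M,\bR)$. We
identify each ray with its primitive lattice vector. Let $\PL(\Sigma)$ be the group
of functions on the support of $\Sigma$ that are linear on each cone and rational
on the rays. Such a function is \emph{integral} if on each cone it agrees with an
element of $M$. If $\Sigma$ is smooth, this just means that its values on the rays
are integers. Every fan can be made smooth by finitely many star subdivisions
\cite[Theorem 11.1.9]{CLS}, and star subdivisions of simplicial fans are
simplicial. We call a two-dimensional cone an \emph{edge}.

\begin{lemma}\label{lem:slice}
Let $\ell\in\PL(\Sigma)$. For each edge of $\Sigma$ on which $\ell$ takes both
positive and negative values, perform the star subdivision at the ray of that edge
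where $\ell$ vanishes, in any order. On each cone of the resulting fan we have
$\ell\geq0$ or $\ell\leq0$.
\end{lemma}

\begin{proof}
Each subdivision removes one such edge and keeps the others. It creates none,
since every new edge contains a ray where $\ell$ vanishes. In a simplicial cone any
two rays span an edge, so in the end no cone has rays of both signs.
\end{proof}

We call this operation \emph{slicing along $\ell$}.

\subsection{Log stacks and charts}
We write $\cA_\Sigma$ for the quotient stack of the toric variety of $\Sigma$ by
its torus. Compatible subdivisions of the cones of a log stack $Y$ define a log
stack over $Y$, locally pulled back from maps $\cA_\Sigma\to\cA_\sigma$; see
\cite{ACMW}.

Call $Y$ \emph{admissible} if it is log flat over $k$ and the cones dual to the
stalks of $\overline M_Y$ are simplicial. A \emph{chart} is an affine scheme $U$,
smooth over $Y$, with a strict map $U\to\cA_\sigma$, where $\sigma$ is a
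full-dimensional simplicial cone. This map is affine, since $\cA_\sigma$ has affine
diagonal. It is also flat, since $U$ is flat and $\cA_\sigma$ is \'etale over
Olsson's stack of log structures \cite[Sections 4 and 5]{Ol}.

\subsection{Perfect complexes on root stacks}\label{sec:roots}
We refer to \cite{BV,TV} for root stacks. For admissible $Y$ set
\[
\cD(Y)=\Perf(\sqrt[\infty]{Y})=\varinjlim_N\Perf(\sqrt[N]{Y}).
\]
Any cofinal system of root stacks gives the same colimit. In particular
$\cD(Y)=\cD(Y')$ if $Y'$ is a root stack of $Y$.

\begin{lemma}\label{lem:descent}
The pullback $\Perf(Y)\to\cD(Y)$ is fully faithful, and lying in its essential
image is a smooth-local condition on $Y$. Moreover $\cD(-)$ satisfies smooth
descent.
\end{lemma}

\begin{proof}
For $\rho\colon\sqrt[N]{Y}\to Y$, the functor $\rho_*$ is locally given by taking
invariants under a finite diagonalizable group, and $\rho_*\cO=\cO$. By the
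projection formula $\rho^*$ is fully faithful. An object $F$ lies in its essential
image if and only if $\rho_*F$ is perfect and $\rho^*\rho_*F\to F$ is invertible,
and these conditions are local. The same applies to the transition maps between
root stacks. Each $\Perf(\sqrt[N]{-})$ satisfies descent, and by quasi-compactness
and what we just proved, a descent datum for $\cD$ comes from a single $N$.
\end{proof}

Let $\PL_Y$ be the sheaf $\overline M_Y^{\gp}\otimes\bQ$; for $Y=\cA_\Sigma$ its
global sections are $\PL(\Sigma)$. A section $g$ defines a line bundle
$\cO(g)\in\cD(Y)$, which lies in $\Perf(Y)$ if $g$ is integral. It is canonically
trivial on the open substack $Y^\circ$ where the log structure is trivial. We
choose signs so that the section $1$ extends when $g\geq0$. Since charts are flat,
$Y^\circ$ is schematically dense in every root stack of $Y$. So maps
$\cO(g)\to\cO(g')$ form a subspace of $H^0(Y^\circ,\cO)$, and they compose by
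multiplication.

The root stacks of $\cA_\Sigma$ have a simple cofinal system. Choose a nonzero
rational point $p$ on each ray. For $N$ sufficiently divisible, give each cone the
lattice spanned by the vectors $Np$ that it contains. The resulting root stack is
\begin{equation}\label{eq:cox}
\cB_N=[V/\bG_m^{R}],
\end{equation}
where $R$ is the set of rays, and $V\subseteq\bA^R$ is the open set of points whose
vanishing coordinates index the rays of a cone. The line bundle $\cO(g)$ is given
by the character $(Ng(p))_p$, as soon as these numbers are integers.

\begin{lemma}\label{lem:gen}
If $Y\to\cA_\Sigma$ is strict and affine, the line bundles $\cO(g)$ with
$g\in\PL(\Sigma)$ generate $\cD(Y)$.
\end{lemma}

\begin{proof}
The stack $Y\times_{\cA_\Sigma}\cB_N$ is the quotient of a quasi-affine scheme $W$
by a torus, so its perfect complexes are compact. A quasi-coherent complex $F$ that
is right orthogonal to all characters has $R\Gamma(W,F)=0$, and hence is zero. Thus
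the characters are compact generators, and every compact object lies in the thick
subcategory that they generate \cite[Theorem 2.1]{Ne}.
\end{proof}

\section{Setup and statement of the main theorem}

Let $X$ be a log algebraic stack that is log flat over $k$, and assume that every
stalk of $\overline M_X$ is isomorphic to some $\bN^r$. The sums of the generators
of the stalks form a global section $t$ of $\overline M_X$. Let $X_n\to X$ be the
root stack obtained by adjoining $t/n$. Locally it is
$X\times_{\bA^1}\sqrt[n]{\bA^1}$, where $X\to\bA^1$ is given by $x_1\cdots x_r$.
The reduced valuativization $X_\infty^\val$ is the pro-object formed by the log
blow-ups $(X_n)_\cI$, for all $n$ and all coherent ideals $\cI$ of the log
structure of $X_n$. Following \cite{SST}, we set
\[
\Perf(X_\infty^\val)=\varinjlim_{(n,\cI)}\Perf\big((X_n)_\cI\big).
\]

\begin{theorem}\label{thm:main}
There is an equivalence of dg-categories
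$\Perf(X_\infty^\val)\simeq\Perf(\sqrt[\infty]{X})$ that commutes with the pullback
functors from $\Perf(X)$.
\end{theorem}

\subsection*{The pull-push functors}
Before the proof, we explain why a new functor is needed. Nothing in this
subsection is used later. In \cite{SST} the equivalence is defined as the colimit
of the functors $\Phi_{(n,\cI)}$ given by pulling back to
$\sqrt[n]{X}\times_{X_n}(X_n)_\cI$ and pushing forward to $\sqrt[n]{X}$.

\begin{proposition}\label{prop:counter}
Let $X=\Spec k[x,y]$ with its toric log structure, and let $L$ be the line bundle
$(x,y)\cO$ on the blow-up of the origin. Let $(n,\cI)\leq(m,\cJ)$ be any two
indices dominating this blow-up, with $n<m$. Then the pullback of
$\Phi_{(n,\cI)}(L)$ to $\sqrt[m]{X}$ is not isomorphic to $\Phi_{(m,\cJ)}(L)$.
\end{proposition}

\begin{proof}
Over the atlas $\Spec k[x^{1/n},y^{1/n}]$ of $\sqrt[n]{X}$, the fibered product is
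a normal toric surface whose fan subdivides the quadrant. The sections of $L$ on it
are spanned by the monomials $x^py^q$ with $p,q\in\frac1n\bZ$ such that
$p\xi+q\eta\geq\min(\xi,\eta)$ for all $\xi,\eta\geq0$. This says that $p,q\geq0$
and $p+q\geq1$. Hence the zeroth cohomology sheaf of $\Phi_{(n,\cI)}(L)$ is the
ideal $(x^{1/n},y^{1/n})^n$, whatever $\cI$ is. Its pullback along the flat map
$\sqrt[m]{X}\to\sqrt[n]{X}$ has $n+1$ generators, whereas $(x^{1/m},y^{1/m})^m$
needs $m+1$ generators at the origin.
\end{proof}

Working directly at the infinite level does not help, since the union of these
ideals is not finitely generated. The proposition contradicts
\cite[Proposition 3.7]{SST}, and the step that fails there is the identity
$c_*\cO\cong\cO_Z$. Flat base change requires $Z$ to be an ordinary fibered
product. For $n=1$ and $\cI=(x,y)$ this is the blow-up of the ideal
$(x,y)\subset k[x^{1/m},y^{1/m}]$, which is not normal.

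\section{The local case}\label{sec:local}

Let $\sigma$ be a full-dimensional simplicial cone with rays $v_j$, $j\in J$. Let
$\Sigma$ be its star subdivision at the ray through
\[
w=\sum_{i\in I}w_iv_i,\qquad\text{where }I\subseteq J,\quad |I|\geq2,\quad
w_i\in\bQ_{>0},\quad\sum_{i\in I}w_i=1.
\]
Evaluation at the $v_j$ and at $w$ gives identifications $\PL(\sigma)=\bQ^J$ and
$\PL(\Sigma)=\bQ^J\times\bQ$. We order $\bQ^J$ coordinatewise, and write $\one_K$
for the indicator vector of $K\subseteq J$. The pullback of $a\in\bQ^J$ is
$(a,a(w))$, where $a(w)=\sum_{i\in I} w_ia_i$. We use instead
\begin{equation}\label{eq:rule}
\theta a=(a,f(a)),\qquad
f(a)=\min\{\,b(w)\mid b\in\bZ^J+\bQ\one_I,\ b_i\geq a_i\text{ for all }i\in I\,\}.
\end{equation}
Any such $b$ can be lowered along $\one_I$ until $b_j=a_j$ for some $j\in I$. So
the minimum exists, and
\[
f(a)=\min_{j\in I}\Big(a_j+\sum_{i\in I}w_i\lceil a_i-a_j\rceil\Big).
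\]
The following properties are immediate from these two formulas.
\begin{itemize}
\item[(F1)] $f$ is a nondecreasing function of $(a_i)_{i\in I}$, with $f(0)=0$,
and $f(a+b)=f(a)+b(w)$ for $b\in\bZ^J+\bQ\one_I$.
\item[(F2)] $a(w)\leq f(a)\leq a(w)+1$.
\item[(F3)] If all $a_i$ and $w_i$ lie in $\frac1N\bZ$, so does $f(a)$.
\end{itemize}
In particular $\theta(a+m)=\theta a+m$ for $m\in M$, since $M\subseteq\bZ^J$.

\begin{example}\label{ex:edge}
Suppose that $w=(1-\beta)u+\beta v$ lies on an edge with rays $u,v$, and that
$a(u)=0$ and $0<a(v)<1$. Then $f(a)=\min(\beta,a(v))$.
\end{example}

In $\cD(\cA_\sigma)$, the complex $\Hom(\cO(a),\cO(b))$ is $k$ if $a\leq b$ and
zero otherwise, because in this case $V=\bA^J$ in \eqref{eq:cox}.

\begin{proposition}\label{prop:local}
The following hold in $\cD(\cA_\Sigma)$.
\begin{enumerate}
\item $\Hom(\cO(\theta a),\cO(\theta b))$ is $k$, in degree zero, if $a\leq b$, and
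is zero otherwise.
\item The line bundles $\cO(\theta a)$ generate all the line bundles $\cO(a,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the stacks $\cB_N$ of \eqref{eq:cox}, for the points $v_j$ and $w$. Here
\[
V=(\bA^I\setminus0)\times\bA^{J\setminus I}\times\bA^1 .
\]
Its structure sheaf has cohomology only in degrees $0$ and $|I|-1$. In degree $0$
we find the polynomial ring. In degree $|I|-1$ we find the span of the monomials
whose exponents are negative for the coordinates in $I$ and nonnegative for the
others.

(1) We need the part of weight $N(b-a,f(b)-f(a))$. In degree $0$ it is nonzero
exactly when $a\leq b$ and $f(a)\leq f(b)$, and the first inequality implies the
second. In degree $|I|-1$ it can be nonzero only if $f(a)\leq f(b)$ and $b_i<a_i$
for all $i\in I$. But then $f(b)+\epsilon=f(b+\epsilon\one_I)\leq f(a)$ for small
rational $\epsilon>0$, a contradiction.

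(2) Fix $c$, and let $\delta=1/N$ be such that $c$ and all $w_i$ lie in
$\delta\bZ$. It suffices to treat $a\in\delta\bZ^J$, since $N$ can be taken as
divisible as we like. By (F3) we have $f(a)\in\delta\bZ$, and if $f(a)=c$ there is
nothing to prove. The Koszul complex of the coordinates indexed by $I$ is exact on
$V$, and gives an exact sequence
\[
0\to\cO(a,c)\to\bigoplus_{i\in I}\cO(a+\delta\one_{\{i\}},c)\to\cdots\to
\cO(a+\delta\one_I,c)\to0 .
\]
So $\cO(a,c)$ is generated by the $\cO(a+\delta\one_K,c)$ with
$\emptyset\neq K\subseteq I$. If $f(a)<c$, then
\[
f(a+\delta\one_K)\leq f(a)+\delta\leq c,\qquad (a+\delta\one_K)(w)>a(w).
\]
On the set where $f\leq c$, the number $a(w)$ lies in $\delta^2\bZ$ and is at most
$c$, by (F2). Descending induction on $a(w)$ therefore settles all $a$ with
$f(a)\leq c$.

Read from the other end, the Koszul complex shows that $\cO(a,c)$ is also generated
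by the $\cO(a-\delta\one_K,c)$ with $K\neq\emptyset$. If $f(a)>c$, then
$f(a-\delta\one_K)\geq c$. On the set where $f\geq c$ we have $a(w)\geq c-1$, and
we conclude by ascending induction on $a(w)$.
\end{proof}

\section{Globalizing}

\subsection{Moves}

\begin{definition}
A \emph{move} from $Y$ to $Y'$ is a morphism $\pi\colon Y'\to Y$ of admissible log
stacks, together with a map of sheaves of sets
$\theta\colon\PL_Y\to\pi_*\PL_{Y'}$, of one of the following kinds.
\begin{itemize}
\item \emph{Star move.} The stack $Y$ is covered by charts $U\to\cA_\sigma$ over
which $\pi$ is pulled back from a star subdivision of $\sigma$, or is the identity.
The map $\theta$ is given by \eqref{eq:rule}, or is the identity.
\item \emph{Reparametrization.} Here $Y'=Y$ has a strict map to some $\cA_\Sigma$.
For each ray $v$ of $\Sigma$ we choose an increasing bijection $\lambda_v$ of $\bQ$
with $\lambda_v(0)=0$ and $\lambda_v(x+1)=\lambda_v(x)+1$, and we set
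$(\theta g)(v)=\lambda_v(g(v))$.
\item \emph{Root move.} The morphism $\pi$ is a root stack, and $\theta$ is the
pullback.
\end{itemize}
\end{definition}

The value $f(a)$ involves only the smallest face that contains the new ray, and
does not depend on how the rays of that face are labeled. So the map $\theta$ of a
star move is well defined globally. For every move we have $\theta0=0$, and
$\theta(g+m)=\theta g+m$ when $m$ is integral. In particular integral functions
stay integral.

\begin{proposition}\label{prop:move}
A move induces an equivalence $\Theta\colon\cD(Y)\to\cD(Y')$ that sends $\cO(g)$ to
$\cO(\theta g)$, restricts to $\pi^*\colon\Perf(Y)\to\Perf(Y')$, and commutes with
smooth base change on $Y$.
\end{proposition}

\begin{proof}
For a root move we take the pullback. For the other moves, consider the charts
$U\to\cA_\sigma$ over which the move is pulled back from a fan $\Sigma$ subdividing
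$\sigma$ and a map $\theta\colon\PL(\sigma)\to\PL(\Sigma)$ as in the definition.
Set $U'=U\times_YY'$. The conclusions of Proposition \ref{prop:local} hold in all
cases: if $\Sigma=\sigma$ they are trivial, as $\theta$ is then an order
automorphism of $\bQ^J$.

We claim that for $a,b\in\PL_Y(U)$ the complexes
\[
\Hom_{\cD(U)}(\cO(a),\cO(b))\quad\text{and}\quad
\Hom_{\cD(U')}(\cO(\theta a),\cO(\theta b))
\]
are concentrated in degree zero, and give the same subspace of $H^0(U^\circ,\cO)$.
Since $U$ is affine, it suffices to prove the corresponding statement for the
pushforwards of $\cO(b-a)$ and $\cO(\theta b-\theta a)$ to $U$. That statement is
local, so we may assume $a,b\in\PL(\sigma)$. By flat base change we may then
replace $U$ by $\cA_\sigma$, on which quasi-coherent sheaves are $M$-graded
modules. The part of weight $m$ in the second pushforward is
\[
R\Gamma(\cO(\theta b-\theta a+m))=\Hom\big(\cO(\theta a),\cO(\theta(b+m))\big).
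\]
By Proposition \ref{prop:local}(1), this pushforward is the submodule of $k[M]$
spanned by the $m$ with $a\leq b+m$. So is the first one, and the claim follows.

Let $\cP(U)$ be the ordinary $k$-linear category whose objects are the elements of
$\PL_Y(U)$ and whose morphisms are these common subspaces. The functors
$a\mapsto\cO(a)$ and $a\mapsto\cO(\theta a)$ embed it fully faithfully in $\cD(U)$
and $\cD(U')$. Both images generate, by Lemma \ref{lem:gen} and Proposition
\ref{prop:local}(2). Passing to perfect modules over $\cP(U)$ (see \cite{Ke}), we
get equivalences
\[
\cD(U)\xleftarrow{\ \sim\ }\Perf(\cP(U))\xrightarrow{\ \sim\ }\cD(U').
\]
They are natural in $U$. Indeed $\cP$ is a presheaf of ordinary categories, defined
without reference to the map $U\to\cA_\sigma$, and both functors take values in
line bundles and commute with restriction. The affine schemes $U$ under
consideration form a covering sieve of $Y$. By Lemma \ref{lem:descent}, the limit
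over them is an equivalence $\Theta\colon\cD(Y)\to\cD(Y')$.

By construction $\Theta$ sends $\cO(g)$ to $\cO(\theta g)$ and commutes with smooth
base change. Finally, the object $0\in\cP(U)$ has endomorphism ring $\cO(U)$, which
gives a natural functor $\Perf(U)\to\Perf(\cP(U))$. Since $\theta0=0$, its
composites with the two equivalences are the pullback functors. In the limit this
identifies $\Theta$ with $\pi^*$ on $\Perf(Y)$.
\end{proof}

\begin{remark}
Blowing up a smooth closed stratum of a normal crossings divisor is a single star
move. So the invariance of $\cD$ under such blow-ups, to which
\cite[Theorem B]{SST} is reduced in that paper, needs no valuativization.
\end{remark}

\subsection{Reduction to a single cone}
Let $X$ be as in Theorem \ref{thm:main}. Its cones are orthants; let $s\geq1$ bound
their dimensions. For $d=s,s-1,\dots,2$ in turn, star subdivide at the sum of the
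rays of each $d$-dimensional face of these orthants. This recipe is compatible with
faces and permutations, and at step $d$ no cone contains two of the new rays. So it
is a sequence of star moves, from $X$ to its barycentric subdivision $Y_0$.

Say that a ray of $Y_0$ has color $d$ if it is a sum of $d$ of the original rays.
The cones of $Y_0$ are smooth, and the rays of a cone have distinct colors. Let
$e_d$ be the function with value $1$ on the rays of color $d$ and $0$ on the
others. Then $e_1,\dots,e_s$ define a strict map
\[
Y_0\to\cA_C=[\bA^s/\bG_m^s],\qquad C=\bR^s_{\geq0},
\]
and $t=\sum_d d\,e_d$ is a linear function on $C$, positive away from the origin.

For a simplicial subdivision $\Sigma$ of $C$ and $n\geq1$, form $\cA_\Sigma$ with
respect to the lattice $M_n=\bZ^s+\bZ\,t/n$, and set
\[
Y(\Sigma,n)=Y_0\times_{\cA_C}\cA_\Sigma .
\]
This is an admissible subdivision of $X_n$. From now on we only use moves between
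stacks of this form: star subdivisions of $\Sigma$, reparametrizations, and the
root moves that replace $n$ by a multiple.

\subsection{Clearing denominators}

\begin{lemma}\label{lem:clear}
For every $g\in\PL(\Sigma)$ there is a finite sequence of moves, starting from
$Y(\Sigma,n)$, that transforms $g$ into an integral function.
\end{lemma}

\begin{proof}
After some star moves we may assume that $\Sigma$ is smooth with respect to $M_n$.
Moves commute with adding integral functions, so we may also assume that
$0\leq g(v)<1$ for every ray $v$. Let $S$ be the set of rays where $g>0$; if it is
empty we are done. Let $h$ be the integral function that is $1$ on $S$ and $0$ on
the other rays. Choose a multiple $n'$ of $n$ so large that $\tau=t/n'$ satisfies
\[
0<\tau(u)\leq g(v)<1\qquad\text{for all rays $u$ and all }v\in S .
\]
We will transform $g$ into $\min(h,\tau)$.

First slice along $h-\tau$, keeping $n$ fixed. This subdivides exactly the edges
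with rays $u\notin S$ and $v\in S$, at the point $w=(1-\beta)u+\beta v$ where
$h=\tau$. There we have $\beta=h(w)=\tau(w)\leq g(v)$. By Example \ref{ex:edge},
the new value of $g$ at $w$ is $\beta$. Values on the old rays do not change. So
now $g=\min(h,\tau)$ on every ray outside $S$.

Next reparametrize. For $v\in S$, both $g(v)$ and $\tau(v)$ lie strictly between
$0$ and $1$, so there is a piecewise linear $\lambda_v$ with
$\lambda_v(g(v))=\tau(v)$. For the other rays take the identity. Now
$g=\min(h,\tau)$ on every ray. By Lemma \ref{lem:slice}, $g$ agrees on each cone
with $h$ or with $\tau$. Replacing $n$ by $n'$ makes it integral.
\end{proof}

\subsection{Conclusion of the proof}
Enumerate $\PL(C)=\bQ^s$ as $a_1,a_2,\dots$. Starting from $Y_0=Y(C,1)$, we obtain
$Y_j=Y(\Sigma_j,n_j)$ from $Y_{j-1}$ by the following moves.
\begin{itemize}
\item[(i)] Apply Lemma \ref{lem:clear} to the transform of $a_j$ under all the
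moves made since $Y_0$.
\item[(ii)] Slice along the linear function $a_j$ itself.
\item[(iii)] Multiply $n$ by $j$.
\end{itemize}

\begin{lemma}\label{lem:cofinal}
The pro-object $\{Y_j\}$ is isomorphic to $X_\infty^\val$.
\end{lemma}

\begin{proof}
Subdivisions and root stacks are monomorphisms of fine saturated log stacks, so
maps between them over $X$ are unique. It is therefore enough to show that each
system dominates the other.

The pullback to $Y(C,n)$ of a coherent ideal $\cI$ on $X_n$ is generated, on each
member of a finite cover, by finitely many elements of $M_n$. By (ii) and (iii),
for large $j$ the differences of these elements have constant sign on each cone of
$\Sigma_j$, and $n$ divides $n_j$. Then $\cI$ is invertible on $Y_j$, so $Y_j$ maps
to $(X_n)_\cI$.

Conversely, identify the cones of $X$ with faces of an orthant of dimension $s$.
The subdivision $Y_j\to X_{n_j}$ is induced by one permutation-invariant fan on
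that orthant. Choose a finite permutation-invariant set of vectors $\ell\in\bZ^s$
whose hyperplanes cut out a refinement of this fan. Let $\ell^+,\ell^-\in\bN^s$ be
the positive and negative parts of $\ell$. The product of the ideals
$(\ell^+,\ell^-)$ is permutation-invariant, so it defines a coherent ideal on $X$.
The log blow-up of $X_{n_j}$ along this ideal maps to $Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:move} gives equivalences
\[
\cD(X)\simeq\cD(Y_0)\simeq\cD(Y_1)\simeq\cdots
\]
that restrict to the pullbacks $\Perf(X)\to\Perf(Y_0)\to\Perf(Y_1)\to\cdots$. By
Lemmas \ref{lem:descent} and \ref{lem:cofinal}, we obtain a fully faithful functor
\[
\Perf(X_\infty^\val)\simeq\varinjlim_j\Perf(Y_j)\longrightarrow
\varinjlim_j\cD(Y_j)\simeq\cD(X)=\Perf(\sqrt[\infty]{X})
\]
that commutes with pullback from $\Perf(X)$.

To see that it is essentially surjective, let $F\in\cD(Y_0)$, and let
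$F_j\in\cD(Y_j)$ be its transform. Choose a smooth cover $U\to Y_0$ with $U$
affine, and set $U_j=U\times_{Y_0}Y_j$. By Lemma \ref{lem:gen}, $F|_U$ lies in the
thick subcategory generated by $\cO(a_1),\dots,\cO(a_j)$ for some $j$. By (i), the
transforms of $a_1,\dots,a_j$ on $Y_j$ are integral, so the corresponding line
bundles lie in $\Perf(Y_j)$. The equivalences commute with smooth base change, and
$\Perf(U_j)$ is thick in $\cD(U_j)$. Hence $F_j|_{U_j}$ lies in $\Perf(U_j)$. By
Lemma \ref{lem:descent}, $F_j$ lies in $\Perf(Y_j)$.
\end{proof}

\end{document}
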